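\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\medskip\begin{center}{\bf #1}\end{center}}

\begin{document}

\title[Approximation of derivatives without critical points]
{Approximation of mappings and their derivatives by smooth mappings with no critical points on Hilbert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X,Y$ be separable Hilbert spaces, with $X$ infinite-dimensional. We show that every $C^1$ mapping $f:X\to Y$ can be uniformly approximated by $C^\infty$ mappings $g$ with no critical points in such a way that $\|Dg(x)-Df(x)\|$ exceeds the essential minimum modulus of $Df(x)$ by as little as we wish. The fibres of $g$ are infinite-dimensional, and for such mappings the bound is optimal at every point. Consequently, a mapping between Hilbert manifolds is a fine $C^1$ limit of submersions with infinite-dimensional fibres if and only if none of its differentials is left Fredholm. For smooth mappings of this kind the approximation holds in $C^{1,\alpha}$ for every $\alpha<1$, and in fact for every modulus of continuity weaker than the Lipschitz one. It fails in $C^{1,1}$. If $Y$ is finite-dimensional, there is no condition on the differentials, and second derivatives can be kept under control up to an absolute constant.
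\end{abstract}

\maketitle

\section{Introduction and main results}

A point $x$ is \emph{critical} for a differentiable mapping $f$ if $Df(x)$ is not surjective. In finite dimensions, the Morse--Sard theorem says that the critical values of a sufficiently smooth mapping form a null set. Smale \cite{Smale} found a version for Fredholm mappings between Banach manifolds, but Kupka \cite{Kupka} showed that the theorem fails for $C^\infty$ functions on $\ell_2$. This led Eells and McAlpin \cite{EM} to look for approximations whose sets of critical values are small.

Azagra and Cepedello Boiso \cite{AC1} discovered that the critical points themselves can be removed. They proved that every continuous real function on a separable infinite-dimensional Hilbert manifold is a uniform limit of $C^\infty$ functions with no critical points. The published version \cite{AC2} allows values in $\R^m$. Other Banach domains were treated by H\'ajek and Johanis \cite{HJ} and by Azagra and Jim\'enez-Sevilla \cite{AJ}. Azagra, Dobrowolski and Garc\'ia-Bravo \cite{ADG} reached infinite-dimensional targets, including all separable Hilbert spaces. See \cite{AGJ} for nonseparable spaces and \cite{Wang} for real-analytic approximations.

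These theorems approximate the values of a mapping. Two earlier results also approximate its derivative. Moulis \cite{Moulis} proved that a $C^1$ mapping between separable Hilbert spaces, with infinite-dimensional domain, is a fine $C^1$ limit of smooth mappings whose sets of critical values have empty interior. Garc\'ia-Bravo \cite{GB} obtained fine $C^1$ approximations with no critical points for mappings from $c_0$ into $\R^m$. He pointed out that on Hilbert space his method, unlike that of Moulis, gives neither the approximation of derivatives nor infinite-dimensional targets.

In this paper we obtain both, with no critical points. For infinite-dimensional targets there is an obstruction, and we compute it exactly. We also find the precise order of smoothness up to which the approximation is possible.

Throughout, $X$ and $Y\ne\{0\}$ are separable real Hilbert spaces, $X$ is infinite-dimensional, and $U\subseteq X$ is open. Smooth means $C^\infty$. A \emph{submersion} is a mapping $g$ with no critical points. It has \emph{infinite-dimensional fibres} if every $\ker Dg(x)$ is infinite-dimensional. The \emph{essential minimum modulus} of a bounded operator $T:X\to Y$ (see \cite{Bouldin}) is
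$$
\mu(T)=\inf\{\|T|_E\| : E\subseteq X \text{ is an infinite-dimensional subspace}\}.
$$
It is a $1$-Lipschitz function of $T$. It is positive exactly when $T$ is \emph{left Fredholm}, that is, has closed range and finite-dimensional kernel. In particular $\mu(T)=0$ if $T$ is compact, and so for every $T$ if $\dim Y<\infty$.

\begin{thm}\label{main}
Let $f:U\to Y$ be of class $C^1$ and let $\eps:U\to(0,\infty)$ be continuous. There is a smooth submersion $g:U\to Y$ with infinite-dimensional fibres such that, for all $x\in U$,
$$
\|g(x)-f(x)\|\le\eps(x),\qquad
\|Dg(x)-Df(x)\|\le\mu(Df(x))+\eps(x).
$$
\end{thm}

The second estimate is optimal at every point. Indeed, restricting to $\ker Dg(x)$ shows that $\|Dg(x)-Df(x)\|\ge\mu(Df(x))$ for every submersion with infinite-dimensional fibres. Since continuous mappings can be approximated by smooth ones using partitions of unity, the first estimate alone contains the Hilbert space theorems of \cite{AC1,AC2,ADG}.

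When the obstruction vanishes and $f$ is smooth, we can go beyond the first derivative. Fix a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ with
$$
\lim_{t\to0^+}\omega(t)/t=\infty,
$$
for instance $\omega(t)=t^\alpha$ with $0<\alpha<1$. For $u\in C^1(U,Y)$ we write $u\prec\eps$ if, for all distinct $x,y\in U$,
\begin{gather*}
\|u(x)\|+\|Du(x)\|\le\eps(x),\\
\|Du(x)-Du(y)\|\le\max\{\eps(x),\eps(y)\}\,\omega(\|x-y\|).
\end{gather*}

\begin{thm}\label{holder}
Let $f:U\to Y$ be smooth, and assume that no $Df(x)$ is left Fredholm. For every continuous $\eps:U\to(0,\infty)$ there is a smooth submersion $g:U\to Y$ with infinite-dimensional fibres such that $g-f\prec\eps$.
\end{thm}

The condition on $\omega$ cannot be relaxed to include $\omega(t)=t$, whatever $Y$ is. Take a unit vector $e\in Y$ and $f(x)=\frac12\|x\|^2e$ on $X$. If $D(g-f)$ has Lipschitz constant less than $1$, then the gradient of $\langle g,e\rangle$ is the identity plus a contraction. It therefore has a zero, which is a critical point of $g$.

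Second derivatives thus cannot be approximated. In the setting of \cite{AC1,AC2}, however, they can be bounded.

\begin{thm}\label{second}
There is an absolute constant $C$ with the following property. For $2\le k\le\infty$, $f\in C^k(U,\R^m)$ and continuous $\eps:U\to(0,\infty)$, there is $g\in C^k(U,\R^m)$ with no critical points such that $g-f\prec\eps$ and
$$
\|D^2g(x)\|\le C\|D^2f(x)\|+\eps(x)\qquad(x\in U).
$$
\end{thm}

The proofs are in Section 2. We first draw some consequences. Manifolds are smooth, separable and metrizable. The fine $C^1$ topology on $C^1(M,N)$ is generated by requiring the $1$-jet to take values in a given open subset of $J^1(M,N)$.

\begin{cor}
Let $M$ be a manifold modelled on $X$, let $N$ be a manifold modelled on $Y$, and let $f:M\to N$ be of class $C^1$.
\begin{itemize}
\item[(a)] $f$ is a fine $C^1$ limit of smooth submersions with infinite-dimensional fibres if and only if no differential of $f$ is left Fredholm.
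\item[(b)] If no differential of $f$ is Fredholm, the same condition is necessary and sufficient for $f$ to be a fine $C^1$ limit of smooth submersions, with no requirement on the fibres.
\end{itemize}
\end{cor}
\begin{proof}
Left Fredholm operators form an open set, and so do those among them whose range has infinite codimension. This gives necessity in both statements.

By the theorem of Eells and Elworthy \cite{EE}, every infinite-dimensional Hilbert manifold is diffeomorphic to an open subset of $\ell_2$. So if $\dim N=\infty$, sufficiency follows from Theorem \ref{main}. If $\dim N<\infty$, embed $N$ in some $\R^q$, apply Theorem \ref{main}, and compose with the projection of a tubular neighborhood onto $N$.
\end{proof}

Next, with no assumption on the differentials, critical points can be removed with an arbitrarily small increase in the size of the derivative.

\begin{cor}\label{lip}
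For every $f\in C^1(U,Y)$ and continuous $\eps:U\to(0,\infty)$ there is a smooth submersion $g$ with $\|g-f\|\le\eps$ and $\|Dg\|\le\|Df\|+\eps$ on $U$.
\end{cor}
\begin{proof}
Take the mapping $\Psi$ of Lemma \ref{tail} below. If $\lambda$, and then $r$ and $Dr$, are small enough, $\varphi=f\circ\Psi$ satisfies both estimates with $\eps/2$. Its differentials have finite rank, so $\mu(D\varphi)=0$. Apply Theorem \ref{main} to $\varphi$.
\end{proof}

Finally, the perturbation can be confined to a neighborhood of the critical set, as in \cite{GB}.

\begin{cor}
Let $f\in C^1(U,Y)$ have no left Fredholm differential, and let $V\subseteq U$ be an open set containing its critical points. Then $f$ is a fine $C^1$ limit of $C^1$ submersions that agree with $f$ outside $V$.
\end{cor}
\begin{proof}
Let $\chi$ be a smooth function that equals $1$ near the critical set and $0$ outside $V$. Use $f+\chi(g-f)$, where $g$ comes from Theorem \ref{main} with a sufficiently small $\eps$. Its derivative is onto on the support of $1-\chi$, because $Df$ is onto there and surjectivity is an open condition.
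\end{proof}

\begin{rem}
We do not characterize the limits of submersions with finite-dimensional fibres. That problem has obstructions which cannot be seen at the critical points. On $\R\oplus\ell_2$, let $a(t)=e^{-1/t^2}$ with $a(0)=0$, and put
$$
f(t,z)=\begin{cases}(a(t),a(t)z),&t\ge0,\\ (a(t),a(t)Sz),&t\le0,\end{cases}
$$
where $S$ is the backward shift. Then $Df=0$ at all critical points. At the other points $Df$ is onto, with kernel of dimension $0$ for $t>0$ and $1$ for $t<0$. The fibres of a submersion have locally constant dimension, so $f$ is not a fine $C^1$ limit of submersions. In particular, the hypothesis of Theorem \ref{holder} cannot be imposed at the critical points only.
\end{rem}

\section{Proof of the main results}

The proof has two stages. In the first we flatten $f$ along a moving family of infinite-dimensional subspaces on which $Df$ is nearly as small as possible, and we add a small term which is surjective along these subspaces. The new differentials have ranges of finite codimension. This is the only stage at which $\mu(Df)$ is paid for. In suitable charts, what remains is a problem about mappings into $\R^m$ that depend on a Hilbert space parameter.

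In the second stage we solve this problem by composing with a mapping that misses the critical points, following the general plan of \cite{AC1}. We do not use deleting diffeomorphisms. Instead we use an explicit mapping with controlled derivatives, which squeezes each fibre into a $\sigma$-compact set. Its differentials only have dense range, but that suffices for a finite-dimensional target.

Both stages adapt Moulis's device \cite{Moulis} of cutting off the coordinates of a point according to the norms of its tails. Adding linear functionals chosen outside a small subspace is an idea found in \cite{HJ,GB}.

The letter $C$ denotes absolute constants. A \emph{gauge} is a positive function on $U$ that is locally bounded away from zero. Every gauge has a positive continuous minorant, so gauges may be used in place of $\eps$. We may always assume that $\eps$ is continuous and $\eps\le1$, and it is enough to prove estimates with $C\eps$ in place of $\eps$.

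Let $\mathcal F$ be the set of operators $X\to Y$ whose range has finite codimension (and hence is closed) and whose kernel is infinite-dimensional. The first stage is the following.

\begin{prop}\label{fredholm}
Let $f:U\to Y$ be smooth and let $\eps$ be a gauge.
\begin{itemize}
\item[(a)] There is a smooth $f_1:U\to Y$ with $Df_1(x)\in\mathcal F$ for all $x$, such that $\|f_1-f\|\le\eps$ and $\|Df_1-Df\|\le\mu(Df)+\eps$.
\item[(b)] If $\mu(Df)=0$ on $U$, one can take $f_1$ with $f_1-f\prec\eps$.
\end{itemize}
\end{prop}

The second stage rests on a version of Theorem \ref{second} with parameters.

\begin{thm}\label{parametric}
Let $Z$ be a closed infinite-dimensional subspace of $X$, let $f\in C^k(U,\R^m)$ with $2\le k\le\infty$, and let $\eps$ be a gauge. There is $g\in C^k(U,\R^m)$ such that $Dg(x)Z=\R^m$ for all $x\in U$ and
\begin{equation}\label{est}
\|g-f\|+\|Dg-Df\|\le\eps,\qquad \|D^2g\|\le C\|D^2f\|+\eps.
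\end{equation}
\end{thm}

We pass from bounds on second derivatives to the relation $\prec$ by interpolation.

\begin{lem}\label{interp}
Given a continuous $M:U\to[0,\infty)$ and a gauge $\eps$, there is a gauge $\eps'$ such that every $C^2$ mapping $u$ with $\|u\|+\|Du\|\le\eps'$ and $\|D^2u\|\le M$ satisfies $u\prec\eps$.
\end{lem}
\begin{proof}
Choose a gauge $\delta$ such that $B(x,\delta(x))\subseteq U$, $M\le M(x)+1$ on this ball, and $(M(x)+1)t\le\eps(x)\omega(t)$ for $0<t\le\delta(x)$. Put $\eps'=\eps\min\{1,\omega(\delta)/2\}$. If $\|x-y\|<\max\{\delta(x),\delta(y)\}$, apply the mean value inequality to $Du$. Otherwise bound $\|Du(x)-Du(y)\|$ by $\eps'(x)+\eps'(y)$.
\end{proof}

We now deduce the main theorems, and afterwards prove Theorem \ref{parametric} and Proposition \ref{fredholm}.

\heading{Proof of Theorems \ref{main}, \ref{holder} and \ref{second}}

Theorem \ref{second} follows from Theorem \ref{parametric} with $Z=X$ and Lemma \ref{interp}.

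By \cite[Theorem 1]{Moulis}, for every $f\in C^1(U,Y)$ and every gauge $\eps$ there is a smooth $\tilde f$ with $\|\tilde f-f\|+\|D\tilde f-Df\|\le\eps$. Since $\mu$ is $1$-Lipschitz, we may assume in Theorem \ref{main} that $f$ is smooth. Theorems \ref{main} and \ref{holder} then follow from Proposition \ref{fredholm} and the next statement.

\begin{fact}
If $f:U\to Y$ is smooth and $Df(x)\in\mathcal F$ for all $x$, then for every gauge $\eps$ there is a smooth submersion $g$ with infinite-dimensional fibres and $g-f\prec\eps$.
\end{fact}
\begin{proof}
For $a\in U$, let $Y_a$ and $K_a$ be the range and the kernel of $Df(a)$, and let $\pi_a$, $\pi'_a$ be the orthogonal projections onto them. For a smooth $g:U\to Y$ put
$$
\Phi_{a,g}(x)=(\pi_ag(x),\pi'_ax)\in Y_a\oplus K_a.
$$
The operator $L_a=D\Phi_{a,f}(a)$ is an isomorphism. Set $\gamma_a=1/(4\|L_a^{-1}\|)$ and $O_a=\{x\in U:\|Df(x)-Df(a)\|<\gamma_a\}$. Suppose that $V\subseteq O_a$ is an open ball and $\|Dg-Df\|\le\gamma_a$ on $V$. Then $\|L_a^{-1}D\Phi_{a,g}-I\|\le1/2$ on $V$, so $\Phi_{a,g}$ is a diffeomorphism of $V$ onto an open set.

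Using a locally finite open refinement of $(O_a)$, decrease $\eps$ so that $U$ is covered by open balls $V$ for each of which there is an $a$ with $V\subseteq O_a$ and $\eps\le\gamma_a$ on $V$. Choose relatively closed sets $A_1,A_2,\dots$ covering $U$, and smooth functions $\chi_i$ with locally finite supports, such that $\chi_i=1$ near $A_i$ and the support of $\chi_i$ lies in one of these balls, say $V_i$.

Starting with $g_0=f$, we construct smooth mappings $g_i$ such that:
\begin{itemize}
\item[(i)] $g_i-g_{i-1}\prec2^{-i}\eps$, and $g_i=g_{i-1}$ off the support of $\chi_i$;
\item[(ii)] $Dg_i(x)$ is onto, with infinite-dimensional kernel, for $x\in A_1\cup\dots\cup A_i$.
\end{itemize}
Given $g_{i-1}$, let $a$ correspond to $V_i$. Since $\|Dg_{i-1}-Df\|\le\eps$, the mapping $\Phi=\Phi_{a,g_{i-1}}$ is a chart on $V_i$, and
$$
g_{i-1}\circ\Phi^{-1}(w,z)=w+\psi(w,z),
$$
where $\psi$ takes values in the finite-dimensional space $Y_a^\perp$. If this space is zero, put $g_i=g_{i-1}$. Otherwise apply Theorem \ref{parametric} to $\psi$ on $\Phi(V_i)$, with $Z=K_a$, and call the result $\tilde\psi$. Put
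$$
u=\chi_i\cdot(\tilde\psi-\psi)\circ\Phi,\qquad g_i=g_{i-1}+u,
$$
where $u$ is extended by zero. Near $A_i$ we have $g_i\circ\Phi^{-1}=w+\tilde\psi$, so (ii) holds on $A_i$.

By \eqref{est} and the chain rule, $\|u\|+\|Du\|$ can be made smaller than any given gauge, while $\|D^2u\|$ stays below a fixed continuous function. Lemma \ref{interp} therefore lets us arrange (i). Surjections with infinite-dimensional kernel form an open set of operators, so we can also keep (ii) on the closed set $A_1\cup\dots\cup A_{i-1}$.

The sequence $(g_i)$ is locally eventually constant, and its limit is the required mapping.
\end{proof}

\heading{Proof of Theorem \ref{parametric}}

We need small positive functions of a special form. They are built in the manner of the scalloped balls of \cite{AC1}. Let $B_i=B(y_i,R_i)$, $i\ge1$, be open balls covering $U$ such that the closed balls $B_i^*=\overline B(y_i,2R_i)$ lie in $U$. Choose smooth nonincreasing functions $\theta_n:\R\to[0,1]$, equal to $1$ on $(-\infty,1-\frac1n]$ and to $0$ on $[1-\frac1{n+1},\infty)$. Put
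$$
\zeta_n(x)=1-\prod_{i\le n}\Bigl(1-\theta_n\bigl(\|x-y_i\|^2/R_i^2\bigr)\Bigr).
$$
The function $\zeta_n$ is supported in $B_1\cup\dots\cup B_n$, has bounded derivatives of each order, and is nonincreasing in each of the quantities $\|x-y_i\|^2$. Every $x\in U$ has $\zeta_j(x)>0$ for some $j$, and
\begin{equation}\label{scallop}
\zeta_j(x)>0\quad\Longrightarrow\quad \zeta_n=1\text{ near $x$, for all }n>j.
\end{equation}
A \emph{scale function} is a function $r=\sum c_n\zeta_n$, with $c_n>0$ and $\sum c_n<\infty$. It is smooth and positive on $U$, and $\nabla r(x)$ lies in the linear span of $x$ and the $y_i$.

\begin{fact}\label{scale}
Given a gauge $\beta$ and a $C^2$ mapping $u$ from $U$ into a Banach space, there is a scale function $r$ with $\|D^j(ru)\|\le\beta$ for $j=0,1,2$.
\end{fact}
\begin{proof}
Take the balls so small that $1/\beta$, $u$, $Du$ and $D^2u$ are bounded on each of them. Then choose $c_n\le2^{-n}$ so that $\|D^j(c_n\zeta_nu)\|\le2^{-n}\beta$ for $j\le2$.
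\end{proof}

The next lemma provides the squeezing mapping $h_1$, together with a companion $h_0$ that takes care of the parameters. Let $P$ be the orthogonal projection onto $Z$.

\begin{lem}\label{squeeze}
Under the assumptions of Theorem \ref{parametric} there are smooth mappings $h_0,h_1:U\to U$, a $\sigma$-compact linear subspace $\Sigma\subseteq Z$ and a gauge $\beta$ such that:
\begin{itemize}
\item[(a)] both $g=f\circ h_0$ and $g=f\circ h_1$ satisfy \eqref{est}, with $C\eps$ in place of $\eps$;
\item[(b)] if $\|D^ju\|\le\beta$ for $j\le2$, then $\|D^j(u\circ h_1)\|\le C\eps$ for $j\le2$;
\item[(c)] $P\nabla(u\circ h_0)(x)\in\Sigma+\R Px$ for every $u\in C^1(U,\R)$ and $x\in U$;
\item[(d)] $Ph_1(U)\subseteq\Sigma$, and $Dh_1(x)Z$ is a dense subspace of $Z$ for every $x\in U$.
\end{itemize}
\end{lem}
\begin{proof}
\emph{Construction.} Take the balls so small that $\eps_i=\inf_{B_i^*}\eps$ is positive and $f$, $Df$, $D^2f$ oscillate by at most $\eps_i$ on $B_i^*$. Choose a scale function $r=\sum c_n\zeta_n$ with $\|Dr\|,\|D^2r\|\le1$ and
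$$
\delta_n:=\sum_{j\ge n}c_j\le\tfrac1{10}\min\{R_n,\eps_n\}\qquad(n\ge1).
$$
Next choose finite-dimensional subspaces $\{0\}=E_0\subseteq E_1\subseteq\cdots$ with dense union, such that $y_n\in E_n$, $PE_n\subseteq E_n$, and
\begin{equation}\label{blocks}
\|Df(y)Q_n\|\le\delta_{n+1}^2\qquad\text{for }y\in E_{n-1}\cap(B_1^*\cup\dots\cup B_n^*).
\end{equation}
Here $Q_n$ is the orthogonal projection onto $E_n^\perp$. This can be done inductively, because the points $y$ in \eqref{blocks} form a compact set and $f$ has finitely many components. Note that $P$ commutes with every $Q_n$.

Put $Z_n=PE_n$, and write $v_n=P(Q_{n-1}-Q_n)v$ for $v\in X$. Define
$$
\Sigma=\Bigl\{z\in Z:\sum4^n\|z_n\|^2<\infty\Bigr\}.
$$
This is a $\sigma$-compact subspace containing every $Z_n$.

Fix a smooth nonincreasing $\theta:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $n\ge2$ and $\iota=0,1$ put
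$$
\tau_n(x)=\frac{\|Q_{n-2}x\|^2+3\delta_n^2}{r(x)^2},\qquad
h_\iota(x)=x-\sum_{n\ge2}(1-\iota2^{-n})\,\theta(\tau_n(x))\,x_n .
$$
The sequence $\tau_n(x)$ decreases to $0$. Hence, near any point, all but finitely many of the factors $\theta(\tau_n)$ equal $1$. It follows that $h_0$ and $h_1$ are smooth and that $Ph_1(U)\subseteq\Sigma$.

Fix $x\in U$ and write $r=r(x)$. Let $i$ be the first index with $x\in B_i$, and let $N\ge2$ be the first index with $\tau_N(x)\le2$. Then $r\le\delta_i\le\eps(x)$, and the terms with $n<N$ vanish near $x$. Moreover,
$$
\|Q_{N-2}x\|\le\sqrt2\,r,\qquad \delta_N<r.
$$
The last inequality forces $\zeta_j(x)>0$ for some $j<N$, so $i\le N-1$. By \eqref{scallop}, near $x$ the scale function is a nonincreasing function of the quantities $\|\cdot-y_l\|^2$ with $l\le N-1$. Thus there is $\kappa\ge0$ such that
\begin{equation}\label{monotone}
D(r^2)(x)v=-2\kappa\langle x,v\rangle\qquad\text{for all }v\perp E_{N-1}.
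\end{equation}

\emph{Proof of} (a) \emph{and} (b). Let $h$ be either mapping. For $n\ge N$ we have $\tau_n(x)\le2$, and therefore $\|D\tau_n(x)\|\le C/r$ and $\|D^2\tau_n(x)\|\le C/r^2$. Since the $x_n$ are orthogonal and $\sum_{n\ge N}\|x_n\|^2\le2r^2$, we obtain
\begin{equation}\label{hbounds}
\|h(x)-x\|\le\sqrt2\,r,\qquad\|Dh(x)\|\le C,\qquad\|D^2h(x)\|\le C/r.
\end{equation}
Both $Dh(x)-I$ and $D^2h(x)$ take values in $E_{N-1}^\perp$.

The point $y=x-Q_{N-2}x$ belongs to $E_{N-2}$ and is within $\sqrt2\,r$ of both $x$ and $h(x)$. All three points lie in $B_i^*$; in particular $h(x)\in U$. By \eqref{blocks}, $\|Df(y)Q_{N-1}\|\le\delta_N^2\le r^2$. Comparing $Df(h(x))$ with $Df(y)$ in two ways, we get
$$
\|Df(h(x))Q_{N-1}\|\le r^2+\min\Bigl\{\eps(x),\ \sqrt2\,r\bigl(\|D^2f(x)\|+\eps(x)\bigr)\Bigr\}.
$$
Insert this and \eqref{hbounds} into
\begin{align*}
D(f\circ h)-Df&=\bigl(Df(h)-Df\bigr)+Df(h)(Dh-I),\\
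D^2(f\circ h)&=D^2f(h)(Dh,Dh)+Df(h)D^2h.
\end{align*}
Together with $\|f(h(x))-f(x)\|\le\eps_i$, this gives (a). Since $r(h(x))\le3r(x)$, \eqref{hbounds} also gives (b), with $\beta=r^2$.

\emph{Proof of} (c). Take $L>N$ with $\tau_L(x)<1$. Then $\theta(\tau_n)=1$ near $x$ for all $n\ge L$. Let $v\in Z$ be orthogonal to $Z_L$ and to $x$. By \eqref{monotone}, $D\tau_n(x)v=0$ for $n\le L$, and hence $Dh_0(x)v=0$. Thus $P\nabla(u\circ h_0)(x)$ is orthogonal to all such $v$, and so lies in $Z_L+\R Px$.

\emph{Proof of} (d). For any $L$ as above, $Dh_1(x)$ maps $Z_L$ into itself. We show that it is injective on $Z_L$. It is then onto $Z_L$ for all large $L$, which proves (d).

Suppose that $v\in Z_L$ and $Dh_1(x)v=0$. Then $v_n=0$ for $n<N$. Put $s_n=\langle Q_nx,v\rangle$ and $s=\langle x,v\rangle$, so that $s_{N-2}=s_{N-1}=s$ and $s_L=0$. By \eqref{monotone},
$$
D\tau_n(x)v=\frac2{r^2}\,(s_{n-2}+\kappa\tau_ns).
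$$
The coefficients $1-(1-2^{-n})\theta(\tau_n)$ are positive, and $\theta'\le0$. So the $n$th component of the equation $Dh_1(x)v=0$ has the form
\begin{equation}\label{vn}
v_n=-b_n(s_{n-2}+\kappa\tau_ns)\,x_n,\qquad b_n\ge0,\quad N\le n\le L.
\end{equation}
Taking the inner product with $x_n$, we find
\begin{equation}\label{rec}
s_{n-1}-s_n=-b_n\|x_n\|^2(s_{n-2}+\kappa\tau_ns).
\end{equation}
We claim that for $N-1\le n\le L$ there are $\alpha_n,\gamma_n\ge0$ with
\begin{equation}\label{sign}
s_n=-\alpha_ns_{n-1}-\gamma_ns.
\end{equation}
This holds for $n=L$, with $\alpha_L=\gamma_L=0$. If it holds for some $n\ge N$, then \eqref{rec} gives
$$
(1+\alpha_n)s_{n-1}=-b_n\|x_n\|^2s_{n-2}-\bigl(\gamma_n+b_n\|x_n\|^2\kappa\tau_n\bigr)s,
$$
which is the claim for $n-1$. For $n=N-1$, \eqref{sign} says that $(1+\alpha_{N-1}+\gamma_{N-1})s=0$, so $s=0$. Now \eqref{sign} shows successively that $s_N,\dots,s_L$ vanish, and \eqref{vn} yields $v=0$.
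\end{proof}

To finish the proof of Theorem \ref{parametric}, apply the lemma to $f$. Keep $h_0$ and $\Sigma$, and put $\varphi=f\circ h_0$. Apply the lemma again, this time to $\varphi$. Keep $h_1$, $\beta$ and the new subspace, which we call $\Sigma'$. By Fact \ref{scale} there is a scale function $\eta$ such that $x\mapsto\eta(x)x$ and its first two derivatives are bounded by $\beta$.

Let $S\subseteq Z$ be the linear span of $\Sigma$, $\Sigma'$ and the projections onto $Z$ of the centers used for $\eta$. Since $S$ is $\sigma$-compact, Baire's theorem shows that it has infinite codimension in $Z$. Choose $t_1,\dots,t_m\in Z$, linearly independent modulo $S$ and so small that $Tx=(\langle t_j,x\rangle)_{j\le m}$ defines an operator of norm at most $1$. Put
$$
g=(\varphi+\eta T)\circ h_1 .
$$
By (a) and (b), $g$ satisfies \eqref{est} with $C\eps$.

Let $x\in U$ and $y=h_1(x)$. Then $Py\in\Sigma'$, so by (c) and the form of $\nabla\eta$,
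$$
P\nabla\bigl(\varphi_j+\eta\,\langle t_j,\cdot\rangle\bigr)(y)\in\eta(y)t_j+S\qquad(j=1,\dots,m).
$$
These $m$ vectors are linearly independent. Hence $D(\varphi+\eta T)(y)$ maps $Z$ onto $\R^m$. It then maps every dense subspace of $Z$ onto $\R^m$, and (d) gives $Dg(x)Z=\R^m$. \qed

\heading{Proof of Proposition \ref{fredholm}}

We first select the subspaces along which $f$ will be flattened.

\begin{lem}\label{frame}
Let $A:U\to\mathcal L(X,Y)$ be continuous and let $\eps$ be a gauge. There is a smooth $J:U\to\mathcal L(\ell_2,X)$ such that every $J(x)$ is an isometric embedding and
$$
\|A(x)J(x)\|\le\mu(A(x))+\eps(x).
$$
\end{lem}
\begin{proof}
Choose a countable locally finite open cover $(V_i)$ of $U$, points $p_i\in U$ and numbers $\gamma_i>0$ such that $\|A(x)-A(p_i)\|\le\gamma_i\le\eps(x)/5$ for $x\in V_i$. Choose smooth functions $\chi_i$ supported in $V_i$ with $\sum\chi_i^2=1$. Also choose infinite-dimensional subspaces $H_i$ with $\|A(p_i)|_{H_i}\|\le\mu(A(p_i))+\gamma_i$.

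Enumerate the pairs $(i,k)$ of positive integers so that the $n$th pair has $i\le n$. In this order, choose unit vectors $e_{i,k}\in H_i$. We require the $n$th vector to be orthogonal to $e$ and to $A(p_l)^*A(p_l)e$, for every previously chosen vector $e$ and every $l\le n$. These are finitely many conditions. The $e_{i,k}$ are then orthonormal and, for each $l$, the vectors $A(p_l)e_{i,k}$ with $i\ge l$ are pairwise orthogonal. Define
$$
J(x)u=\sum_{i,k}\chi_i(x)\,u_k\,e_{i,k}\qquad(u=(u_k)\in\ell_2).
$$
Then $J$ is smooth and each $J(x)$ is isometric.

Fix $x$, let $l$ be the first index with $x\in V_l$, and put $\gamma=\eps(x)/5$. Whenever $x\in V_i$,
$$
\|A(p_l)e_{i,k}\|\le2\gamma+\mu(A(p_i))+\gamma\le\mu(A(x))+4\gamma.
$$
By orthogonality the same bound holds for $\|A(p_l)J(x)\|$. Since $\|A(x)-A(p_l)\|\le\gamma$, the lemma follows.
\end{proof}

The following mapping is a variant of that of Moulis. The exponent $\lambda$ spreads the cutoff over many scales, and this is what gives the constant $1$ in front of $\mu(Df)$ in Theorem \ref{main}.

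\begin{lem}\label{tail}
Let $r,\lambda:U\to(0,1]$ be smooth. There is a smooth $\Theta:U\to X$ with $\|\Theta\|\le r$ such that $\Psi(x)=x-\Theta(x)$ has differentials of finite rank and
$$
\max\{\|D\Theta\|,\|D\Psi\|\}\le1+C\bigl(\sqrt\lambda+\|Dr\|+r\|D\lambda\|/\lambda\bigr).
$$
If $\lambda=1$ and $\|Dr\|,\|D^2r\|\le1$, then also $\|D^2\Theta\|\le C/r$.
\end{lem}
\begin{proof}
Write $x=\sum\xi_ne_n$ in an orthonormal basis, and put $t_n=\sum_{k\ge n}\xi_k^2$. Fix a smooth $\theta:\R\to[0,1]$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Define
$$
\sigma_n=\theta\bigl((t_n/r^2)^{\lambda}\bigr),\qquad\Theta(x)=\sum_n\sigma_n(x)\,\xi_ne_n .
$$
Near any point, all but finitely many $\sigma_n$ equal $1$. So $\Theta$ is smooth, and $\Psi$ locally takes values in a finite-dimensional subspace. Since $\sigma_n\ne0$ implies $t_n<r^2$, we have $\|\Theta\|\le r$.

The operator $D\Theta(x)$ is the sum of a diagonal operator with entries in $[0,1]$ and the operator $Kv=\sum(D\sigma_n(x)v)\xi_ne_n$. Only the indices in
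$$
\Lambda=\{n:2^{-1/\lambda}r^2\le t_n\le r^2\}
$$
contribute to $K$. They form a finite interval of integers, and for them
$$
\|D\sigma_n\|\le C\Bigl(\frac{\lambda}{\sqrt{t_n}}+\frac{\|Dr\|}{r}+\frac{\|D\lambda\|}{\lambda}\Bigr).
$$
We have $\sum_{n\in\Lambda}\xi_n^2\le r^2$. Also $\xi_n^2/t_n\le\log(t_n/t_{n+1})$ when $n,n+1\in\Lambda$, and $\xi_n^2/t_n\le1$ for the last index. Hence $\sum_{n\in\Lambda}\xi_n^2/t_n\le1+1/\lambda$, and
$$
\|K\|\le C\bigl(\sqrt\lambda+\|Dr\|+r\|D\lambda\|/\lambda\bigr).
$$
This proves the first estimate. Under the last assumptions of the lemma, $\|D\sigma_n\|\le C/r$ and $\|D^2\sigma_n\|\le C/r^2$ for $n\in\Lambda$, which gives the second.
\end{proof}

Both parts of the proposition use the same construction. Suppose that $\overline B(x,r(x))\subseteq U$ for all $x$. Suppose also that $\Pi:U\to\mathcal L(X)$ and $J:U\to\mathcal L(\ell_2,X)$ are smooth and that, at every point,
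\begin{equation}\label{PiJ}
\|\Pi\|\le1,\qquad\Pi J=J,\qquad J^*J\text{ is invertible}.
\end{equation}
With $\Theta$ and $\Psi$ from Lemma \ref{tail}, put
\begin{equation}\label{flatten}
p(x)=\Pi(\Psi(x))\,\Theta(x),\qquad\varphi(x)=f(x-p(x)).
\end{equation}

\begin{fact}\label{index}
For every gauge $\beta$ there is a smooth $f_1:U\to Y$ with $Df_1(x)\in\mathcal F$ for all $x$ and $\|D^j(f_1-\varphi)\|\le\beta$ for $j\le2$.
\end{fact}
\begin{proof}
Fix a bounded surjection $S:\ell_2\to Y$ with infinite-dimensional kernel, and put $u(x)=SJ(\Psi(x))^*x$. Take $f_1=\varphi+\eta u$, where the scale function $\eta$ is given by Fact \ref{scale}.

Let $y=\Psi(x)$, and let $\equiv$ denote equality modulo operators of finite rank. Since $D\Psi(x)\equiv0$, we have $Dp(x)\equiv\Pi(y)$ and $D(\eta u)(x)\equiv\eta(x)SJ(y)^*$. By \eqref{PiJ}, $D\varphi(x)J(y)\equiv0$, so
$$
Df_1(x)J(y)\equiv\eta(x)\,SJ(y)^*J(y).
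$$
The right-hand side is onto and has infinite-dimensional kernel. Hence the left-hand side has range of finite codimension and infinite-dimensional kernel. Since $J(y)$ is injective, $Df_1(x)\in\mathcal F$.
\end{proof}

It remains to choose $\Pi$, $J$, $\lambda$ and $r$ so that $\varphi$ approximates $f$. We shall use the identity
\begin{equation}\label{dphi}
D\varphi(x)-Df(x)=\bigl(Df(x-p)-Df(x)\bigr)(I-Dp)-Df(x)Dp.
\end{equation}

\medskip\noindent{\bf Part (a).} Take $J$ from Lemma \ref{frame} with $A=Df$, and let $\Pi=JJ^*$. Then \eqref{PiJ} holds. Put $\eps_1=\eps/(1+\|Df\|)$, and choose a smooth positive $\lambda\le\eps_1^2$. By Fact \ref{scale} we can choose $r\le1$ with
$$
\|Dr\|+r\|D\lambda\|/\lambda\le\eps_1,
$$
and so small that the following hold on each ball $\overline B(x,r(x))\subseteq U$: the mappings $f$, $Df$ and $\eps$ differ from their values at $x$ by at most $\eps(x)$, and $r(x)\|D\Pi\|\le\eps_1(x)$.

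Fix $x$ and let $y=\Psi(x)$. Clearly $\|\varphi(x)-f(x)\|\le\eps(x)$. By Lemma \ref{tail},
$$
\|D\Theta(x)\|\le1+C\eps_1(x),\qquad\|Dp(x)-\Pi(y)D\Theta(x)\|\le C\eps_1(x).
$$
Moreover,
$$
\|Df(x)\Pi(y)\|\le\eps(x)+\mu(Df(y))+\eps(y)\le\mu(Df(x))+4\eps(x).
$$
Since $\mu(Df)\le\|Df\|$, \eqref{dphi} yields $\|D\varphi-Df\|\le\mu(Df)+C\eps$. Now apply Fact \ref{index}.

\medskip\noindent{\bf Part (b).} Here the second derivative of $\varphi$ must stay bounded as $r$ decreases, so we need a choice of $\Pi$ whose variation we can estimate. We obtain it from the functional calculus.

Let $M=1+\|Df\|+\|D^2f\|+\|D^3f\|$. Take $\lambda=1$, and let $r$ be any scale function such that $r,\|Dr\|,\|D^2r\|\le1/2$, $\overline B(x,r(x))\subseteq U$, and $M\le2M(x)$ on this ball. The values of $r$ on the ball lie between $r(x)/2$ and $2r(x)$. The constants implicit in $O(\cdot)$ below are bounded by $CM(x)^C$, and do not depend on the choice of $r$.

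Let $\phi\in C_c^\infty(\R)$. The mapping $T\mapsto\phi(T)$ on bounded self-adjoint operators is smooth, with bounded derivatives of each order. To see this, complexify and write $\phi(T)=\int\hat\phi(t)e^{itT}\,dt$. By Duhamel's formula, the $j$th derivative of $T\mapsto e^{itT}$ has norm at most $|t|^j$. Furthermore, $s\,\partial_s\phi(T/s)=\tilde\phi(T/s)$, where $\tilde\phi(t)=-t\phi'(t)$. Consequently,
\begin{equation}\label{calculus}
\bigl\|D^j_{(T,s)}\,\phi(T/s)\bigr\|\le C_{\phi,j}\,s^{-j}\qquad(s>0),
\end{equation}
uniformly in $T$.

Fix even functions $\phi,\phi_0\in C_c^\infty(\R)$ with values in $[0,1]$, such that $\phi=1$ on $[-1,1]$, $\phi_0=1$ on $[-\frac12,\frac12]$, and $\phi_0=0$ outside $[-1,1]$. Since $\mu(Df)=0$, Lemma \ref{frame} gives a smooth field of isometric embeddings $J_0$ with $\|Df\,J_0\|\le r/4$. Write $|Df|=(Df^*Df)^{1/2}$, and put
$$
\Pi=\phi(|Df|/r),\qquad J=\phi_0(|Df|/r)\,J_0.
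$$
Then $\|\Pi\|\le1$ and $\Pi J=J$. Since $0\le1-\phi_0(t)\le2|t|$, we have $\|J-J_0\|\le2\|Df\,J_0\|/r\le1/2$. So \eqref{PiJ} holds.

Consider the self-adjoint operator
$$
T=\begin{pmatrix}0&Df^*\\ Df&0\end{pmatrix}\quad\text{on }X\oplus Y.
$$
As $\phi$ is even, $\Pi$ is the upper left entry of $\phi(T/r)$. Likewise, $Df\,\Pi$ is the lower left entry of $r\phi_1(T/r)$, where $\phi_1(t)=t\phi(t)$. This shows that $\Pi$ is smooth, and the same argument applies to $J$. By \eqref{calculus},
$$
D^j\Pi=O(r^{-j}),\qquad D^j(Df\,\Pi)=O(r^{1-j})\qquad(j=0,1,2).
$$
By Lemma \ref{tail}, $D^j\Theta=O(r^{1-j})$ for $j\le2$, while $D\Psi=O(1)$ and $D^2\Psi=O(1/r)$. Put $B=Df\circ\Psi$ and $q=Bp=\bigl((Df\,\Pi)\circ\Psi\bigr)\Theta$. The chain and product rules give, for $j\le2$,
$$
D^jp=O(r^{1-j}),\qquad D^jq=O(r^{2-j}),\qquad DB=O(1),\qquad D^2B=O(1/r).
$$
Differentiating $q=Bp$ once and twice, we deduce that
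$$
B\,Dp=O(r),\qquad B\,D^2p=O(1).
$$
Both $Df(x)$ and $Df(x-p(x))$ differ from $B(x)$ by $O(r)$. Hence \eqref{flatten} and \eqref{dphi} give $\varphi-f=O(r)$ and $D\varphi-Df=O(r)$, and
$$
D^2\varphi=D^2f(x-p)(I-Dp,I-Dp)-Df(x-p)\,D^2p=O(1).
$$
Thus $\|D^2(\varphi-f)\|$ is bounded by a continuous function that does not depend on $r$, while $\|\varphi-f\|+\|D\varphi-Df\|$ can be made smaller than any gauge. By Fact \ref{index} the same is true with $f_1$ in place of $\varphi$. Lemma \ref{interp} then gives $f_1-f\prec\eps$. \qed

\end{document}
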